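# A Short Proof of the Deformation Formula for Global Residues

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider $n$ polynomials in $n$ variables whose weighted initial forms vanish simultaneously only at the origin. Cattani, Dickenstein and Sturmfels proved that the global residue of a monomial is a single integral over a cycle defined by the initial forms, and that along the deformation to these forms it varies as a power of the parameter. We give a short proof which starts from the definition of the residue.

One rational form in $n+1$ variables is integrated in two ways. A monomial substitution produces the global residue, and passing to the principal part in the parameter produces the integral for the initial forms. The second step takes place on the cycle of the products of the equations with their initial forms. It requires no Rouché principle, no bound on the trailing terms and no convergence of series.

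## 0. Basic Properties of Residue Cycles

The global residue of a polynomial system is a sum over roots which are usually not known. Theorem (1.17) of [5] replaces this sum by one integral involving the initial forms, and it underlies the algorithms of that paper. Its proof in [5] has four parts. The system is shown to be proper by means of weighted projective spaces. A bound on the trailing terms allows the use of Rouché's principle for residues [11, II.8.1] and the termwise integration of a series. A recursion gives the degrees of the terms. Finally, Euler's identity shows that all terms but one are exact. Our aim is to prove the same theorem with only Stokes' theorem and a change of variables.

Several earlier ideas are close to ours. The case of pure powers as initial forms goes back to Aĭzenberg and Tsikh [1, (21.5)], and the range of degrees covered by the Euler–Jacobi theorem was treated algebraically in [9]. Yuzhakov [12] viewed the global residue as a residue at infinity. For unit weights, its expression as a local residue in $n+1$ variables is known ([4, §1.5], summarized in [10, §3]); toric versions are in [3]. The behavior of the residue under scaling is used in [6, §4.2] to prove the Euler–Jacobi theorem. Adjoining a variable, with one of its powers as a denominator, is a device of Berenstein and Yger [2]. What we add is the combination of the $(n+1)$-dimensional residue, obtained here by direct substitution, with the three-step comparison (1.8), which replaces the deformation of cycles.

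In §1 we state the theorem as (1.4), prove it, and deduce the Euler–Jacobi theorem and the formula for term orders. An example is worked out in §2. The rest of this section contains the definitions (see [7], [11]) and one classical lemma, with its proof.

Let $F=(F_1,\dots,F_N):\mathbb C^N\to\mathbb C^N$ be a proper polynomial map. For positive radii $\mathbf r=(r_1,\dots,r_N)$, the compact cycle

$$\Gamma_F(\mathbf r)=\{\mathbf z:\ |F_i(\mathbf z)|=r_i,\ i=1,\dots,N\}$$

is oriented by $d\arg F_1\wedge\dots\wedge d\arg F_N$. The zero set of $F$ is compact and algebraic, hence finite. For small $\mathbf r$ the cycle splits into disjoint pieces, one near each zero, and the local residues are defined by integration over these pieces. Their sum, the *global residue* of a polynomial $h$, is thus

$$\operatorname{Res}_F(h)=\frac1{(2\pi i)^N}\int_{\Gamma_F(\mathbf r)}\frac{h\,d\mathbf z}{F_1\cdots F_N},\qquad \mathbf r\text{ small}.\tag{0.1}$$

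For special radii the cycle may be singular. As is customary, we use Stokes' theorem in the following form [8]: a smooth form which is closed near the support of a compact oriented semianalytic chain has integral zero over the boundary of that chain.

Give the variables $z_j$ positive integer weights $v_j$. We call $F$ a *homogeneous system* if the $F_i$ are nonconstant weighted homogeneous polynomials whose only common zero is the origin. Such a system is proper. Indeed, the functions $\max_i|F_i|^{1/\deg F_i}$ and $\max_j|z_j|^{1/v_j}$ are both homogeneous of weighted degree one, and the first has a positive minimum on the compact set where the second equals $1$.

**(0.2) Lemma.** *Let $F$ be a homogeneous system, and let $\omega$ be a holomorphic $N$-form on $\{F_1\cdots F_N\ne0\}$.*

*(i) If $F'$ is a homogeneous system such that $F_i$ divides $F'_i$ for every $i$, then $\int_{\Gamma_F(\mathbf r)}\omega=\int_{\Gamma_{F'}(\mathbf r')}\omega$ for all radii $\mathbf r,\mathbf r'$.*

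*(ii) If $\omega$ is holomorphic on $\{F_2\cdots F_N\neq0\}$, then $\int_{\Gamma_F(\mathbf r)}\omega=0$.*

**Proof:** The form $\omega$ is closed, and $\Gamma_F(\mathbf r)$ is the boundary of the compact chain

$$D_F(\mathbf r)=\{|F_1|\le r_1,\ |F_i|=r_i\text{ for }i\ge2\}.$$

This chain is oriented by the complex orientation of the curves on which $F_2,\dots,F_N$ are constant, followed by $d\arg F_2\wedge\dots\wedge d\arg F_N$. Stokes' theorem gives (ii).

For (i), suppose first that $(F,\mathbf r)$ and $(F',\mathbf r')$ differ only in their first entries, and that $|F_1'|<r_1'$ on $D_F(\mathbf r)$. Then $D_F(\mathbf r)\subset D_{F'}(\mathbf r')$, with the same orientation. On the difference of these chains we have $|F_1|\ge r_1$, so Stokes' theorem applies to it and gives the equality. The same argument works for any other index.

Taking $F'=F$, we see that the integrals do not depend on the radii, so the condition on $r'_1$ can be dropped. Now replace $F_i$ by $F_i'$ one index at a time. Each intermediate system is homogeneous, since its common zeros are zeros of $F'$. $\diamond$

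Part (i) is the diagonal case of the transformation law, and part (ii) is the reason why residues vanish on the ideal of $F$; see [7, Ch. 5].

## 1. Deformation to the Initial Forms

Fix positive integer weights $\mathbf w=(w_1,\dots,w_n)$ and nonzero polynomials $g_1,\dots,g_n\in\mathbb C[\mathbf x]$. Let $d_i$ be the weighted degree of $g_i$, and let $p_i$ be its component of that degree. Our only hypothesis, as in [5, (1.3)], is

$$p_1(\mathbf x)=\dots=p_n(\mathbf x)=0\iff \mathbf x=0.\tag{1.1}$$

Write $t\cdot\mathbf y=(t^{w_1}y_1,\dots,t^{w_n}y_n)$. The homogenization of $g_i$ is the polynomial $\tilde g_i(t;\mathbf x)$ determined by

$$\tilde g_i(t;\,t\cdot\mathbf y)=t^{d_i}g_i(\mathbf y).\tag{1.2}$$

It is homogeneous of degree $d_i$ when $t$ has weight one. It equals $g_i$ at $t=1$ and $p_i$ at $t=0$. Hence (1.1) shows that

$$F=(t,\tilde g_1,\dots,\tilde g_n),\qquad F^0=(t,p_1,\dots,p_n),\qquad F^*=(t,\,p_1\tilde g_1,\dots,p_n\tilde g_n)$$

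are homogeneous systems on $\mathbb C^{n+1}$. Since $F$ is proper, so is $\mathbf g_t=(\tilde g_1(t;\cdot),\dots,\tilde g_n(t;\cdot))$ for each $t\in\mathbb C$. We set $\mathbf g=\mathbf g_1$ and

$$R_h(t)=\operatorname{Res}_{\mathbf g_t}(h),\qquad T(\mathbf k)=\Gamma_{\mathbf g_0}(\mathbf k)=\{|p_i|=k_i,\ i=1,\dots,n\}.$$

Let $\tilde G=\tilde g_1\cdots\tilde g_n$ and $P=p_1\cdots p_n$. As $t$ divides $P-\tilde G$, we have the identity of formal power series in $t$

$$\frac1{\tilde G}=\sum_{l\ge0}\frac{(P-\tilde G)^l}{P^{l+1}}=\sum_{j\ge0}B_j(\mathbf x)\,t^j,\tag{1.3}$$

where $B_0=1/P$ and each $P^{j+1}B_j$ is a polynomial. We put $B_j=0$ for $j<0$.

The following is [5, (1.17)], with no restriction on the radii.

**(1.4) Theorem.** *Assume (1.1). Let $\mathbf a\in\mathbb N^n$ and $s=\langle\mathbf w,\mathbf a\rangle-\sum d_i+\sum w_i$. For all $t\in\mathbb C$ and all positive radii $\mathbf k$,*

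$$R_{\mathbf x^{\mathbf a}}(t)=\operatorname{Res}_{\mathbf g}(\mathbf x^{\mathbf a})\,t^s,\qquad \operatorname{Res}_{\mathbf g}(\mathbf x^{\mathbf a})=\frac1{(2\pi i)^n}\int_{T(\mathbf k)}\mathbf x^{\mathbf a}B_s(\mathbf x)\,d\mathbf x .$$

*For $s<0$ this means that $R_{\mathbf x^{\mathbf a}}$ vanishes identically.*

By linearity, the theorem contains the weighted Euler–Jacobi theorem [5, (1.18)].

**(1.5) Corollary.** *For every polynomial $h$, the function $R_h(t)$ is a polynomial of degree at most $\deg_{\mathbf w}h-\sum d_i+\sum w_i$. If this number is negative, then $\operatorname{Res}_{\mathbf g}(h)=0$.*

**Proof of (1.4):** Fix an integer $m$ and small radii $\mathbf r$. We integrate

$$\Omega=\frac{\mathbf x^{\mathbf a}\,dt\wedge d\mathbf x}{t^{m+1}\,\tilde G}$$

over $\Gamma_F(1,\mathbf r)$ in two ways.

*First evaluation.* Substitute $\mathbf x=t\cdot\mathbf y$. By (1.2), this identifies $\Gamma_F(1,\mathbf r)$ with $\{|t|=1\}\times\Gamma_{\mathbf g}(\mathbf r)$. The orientations agree because $d\arg\tilde g_i=d_i\,d\arg t+d\arg g_i$. Since $dt\wedge d\mathbf x=t^{\sum w_i}\,dt\wedge d\mathbf y$, the variables separate:

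$$\Omega=t^{s-m-1}\,dt\wedge\frac{\mathbf y^{\mathbf a}\,d\mathbf y}{g_1(\mathbf y)\cdots g_n(\mathbf y)}.$$

Therefore, with Kronecker's symbol $\delta_{ms}$,

$$\int_{\Gamma_F(1,\mathbf r)}\Omega=(2\pi i)^{n+1}\,\delta_{ms}\operatorname{Res}_{\mathbf g}(\mathbf x^{\mathbf a}).\tag{1.6}$$

*Second evaluation.* The principal part of $\Omega$ along $t=0$ is the finite sum

$$\Theta=\sum_{j\le m}\mathbf x^{\mathbf a}B_j(\mathbf x)\,t^{j-m-1}\,dt\wedge d\mathbf x,\tag{1.7}$$

which is holomorphic where $tP\ne0$. By (1.3), the expression $t^{-m-1}\bigl(1-\tilde G\sum_{j\le m}B_jt^j\bigr)$ lies in $\mathbb C[t,\mathbf x,1/P]$. So $\Omega-\Theta$ is holomorphic wherever $P\tilde G\neq0$, including points with $t=0$. Lemma (0.2) now gives

$$\int_{\Gamma_F(1,\mathbf r)}\Omega\;=\int_{\Gamma_{F^*}(1,\mathbf k)}\Omega\;=\int_{\Gamma_{F^*}(1,\mathbf k)}\Theta\;=\int_{\Gamma_{F^0}(1,\mathbf k)}\Theta.\tag{1.8}$$

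The outer equalities are part (i), for the pairs $F,F^*$ and $F^0,F^*$. The middle one is part (ii) for $F^*$ and $\Omega-\Theta$.

The last cycle in (1.8) is $\{|t|=1\}\times T(\mathbf k)$, so only the term $j=m$ of (1.7) survives integration in $t$. Comparing with (1.6), we obtain

$$\frac1{(2\pi i)^n}\int_{T(\mathbf k)}\mathbf x^{\mathbf a}B_m\,d\mathbf x=\delta_{ms}\operatorname{Res}_{\mathbf g}(\mathbf x^{\mathbf a})\qquad\text{for all }m\in\mathbb Z.\tag{1.9}$$

The case $m=s$ is the second formula of the theorem. For $s<0$ it says that $\operatorname{Res}_{\mathbf g}(\mathbf x^{\mathbf a})=0$. The case $m=0$ is the first formula at $t=0$, because $B_0=1/P$.

Finally, for fixed $t\ne0$, the substitution $\mathbf x=t\cdot\mathbf y$ carries $\Gamma_{\mathbf g}(\mathbf r)$ to $\Gamma_{\mathbf g_t}(|t|^{d_1}r_1,\dots,|t|^{d_n}r_n)$, preserving orientation. It turns $\mathbf x^{\mathbf a}d\mathbf x/\tilde G$ into $t^s\,\mathbf y^{\mathbf a}d\mathbf y/(g_1\cdots g_n)$. By (0.1), this is the first formula for $t\neq0$. $\diamond$

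**(1.10) Remarks.** (i) For $s\ge0$, the cycle $T(\mathbf k)$ is also a residue cycle for the powers $p_i^{s+1}$. Thus we recover [5, (1.20)]:

$$\operatorname{Res}_{\mathbf g}(\mathbf x^{\mathbf a})=\operatorname{Res}_{(p_1^{s+1},\dots,p_n^{s+1})}\bigl(\mathbf x^{\mathbf a}P^{s+1}B_s\bigr).$$

(ii) Suppose that each $p_i$ is a power of $x_i$, as can be arranged when the $g_i$ are a Gröbner basis for a term order. Then $T(\mathbf k)$ is a torus and $B_s$ is a Laurent polynomial. The global residue is the coefficient of $(x_1\cdots x_n)^{-1}$ in $\mathbf x^{\mathbf a}B_s$, which is [5, (2.3)].

## 2. An Example

Take $\mathbf w=(1,2)$ and

$$g_1=x_1^2-x_2,\qquad g_2=x_2^2-x_1-c.$$

The initial forms $p_1=x_1^2-x_2$ and $p_2=x_2^2$ satisfy (1.1), and $p_1$ is not a monomial. We have $\tilde g_1=p_1$ and $\tilde g_2=x_2^2-t^3x_1-c\,t^4$. For the monomial $x_1^{15}$ we find $s=12$ and

$$B_{12}=\frac1{x_1^2-x_2}\left(\frac{x_1^4}{x_2^{10}}+\frac{c^3}{x_2^8}\right).$$

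On $T(\mathbf k)$ we integrate first in $x_1$. The residues of $x_1^{2l+1}dx_1/(x_1^2-x_2)$ add up to $x_2^l$, so (1.4) gives

$$\operatorname{Res}_{\mathbf g}(x_1^{15})=\frac1{2\pi i}\oint\left(\frac{x_2^9}{x_2^{10}}+\frac{c^3x_2^7}{x_2^8}\right)dx_2=1+c^3.$$

This can be checked by elimination. The roots of $\mathbf g$ are the points $(\xi,\xi^2)$ with $f(\xi)=\xi^4-\xi-c=0$, and the Jacobian there is $f'(\xi)$. For generic $c$ the residue is therefore $\sum\xi^{15}/f'(\xi)$. This is the coefficient of $x^3$ in the remainder of $x^{15}\equiv x^3(x+c)^3$ modulo $f$, which is again $1+c^3$.
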